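# Higher Order Quantum Superintegrability without Eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalnins, Kress and Miller proved that five families of 2D quantum systems, among them the Tremblay–Turbiner–Winternitz system, are superintegrable for every rational value of a parameter $k$, and that the symmetries generate closed algebras with explicit structure equations. We give a short, self-contained proof. One elementary identity replaces the recurrence relations for Legendre, Bessel, Laguerre and Jacobi functions. We apply the resulting raising operators to the identity operator instead of to eigenfunctions, so every formula is an operator identity from the start, and no canonical form or Wronskian argument is needed. A single calculation gives the structure equations of all four non-Cartesian families.

*2020 Mathematics Subject Classification:* 81R12; 81Q80; 16S32

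## 1 Introduction

A Schrödinger operator $H=\Delta_2+V$ on a real or complex 2D Riemannian manifold is superintegrable if it commutes with two further differential operators such that the three are algebraically independent. Once such symmetries are known, one asks whether their commutators close polynomially, and with what structure equations; see [1] for a survey. The systems of Tremblay, Turbiner and Winternitz (TTW) [2] and the deformed Kepler–Coulomb systems [3] raised these questions for symmetries of arbitrarily high order. Quesne [4] proved superintegrability of the TTW system for odd $k$. Kalnins, Kress and Miller [5] proved it for rational $k$, using a canonical form for symmetry operators.

The result we reprove is the main theorem of [6]. It concerns a system on the 2-sphere, a system in Minkowski space, the caged anisotropic oscillator, the TTW system and the deformed Kepler–Coulomb system. *For every $k=p/q$, with $p,q$ relatively prime positive integers, each of these systems is superintegrable. Moreover $H$, the second order separation symmetry and one explicit further symmetry generate an algebra that closes, with explicit structure equations.* These are equations (4.1) below for the caged oscillator and (2.13) for the other four systems.

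The proof in [6] solves the separated equations by special functions, composes their recurrence relations and computes the structure equations on a formal eigenbasis, one system at a time. It then uses the canonical form and a Wronskian determinant to turn the results into operator identities. Later authors replaced the recurrences by factorizations [7, 8, 9]. Closest to us are Calzada, Kuru and Negro [8], who obtain relations (2.11) and (2.12) for the sphere. They use a square root of the separation symmetry, defined on eigenfunctions, so they too must pass from eigenfunctions to operators, a step they state without proof. Marquette and Parr [10] avoid explicit eigenfunctions for the TTW system by expanding the symmetries in a normal form and solving recurrences for the coefficients. Their argument is longer, but it also determines the full symmetry algebra.

Our basic idea is that the trivial equation $H\cdot 1=1\cdot H$ is an eigenvalue equation. The eigenvector is the identity operator, and the eigenvalue is right multiplication by $H$, which commutes with all left multiplications just as a number would. If we use pairs of operators, the separation constant also has a square root. No nonzero differential operator annihilates this eigenvector, so the passage from eigenfunctions to operators disappears. A second saving is that all eight separated equations of the four non-Cartesian systems are factorized by the same identity.

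The symmetries we obtain are those of [6], and the idea of taking even and odd parts of a product of $p+q$ raising operators comes from there. The factorization is of the classical Infeld–Hull kind [11], written in a sinusoidal coordinate as in [12]. Substituting operators for parameters on the right is the rule of coupling constant metamorphosis [13], and treating a generator of a module as a generic solution is standard for $D$-modules [14]. None of these references is needed for the proofs.

We give the general argument in the course of treating the sphere. We then take up the Minkowski system, the caged oscillator and the TTW system, followed by difference operator models and the Kepler–Coulomb system.

## 2 A first system

As in [6], everything is local and all coupling constants may be complex. Let $\mathcal D$ be the ring of differential operators with meromorphic coefficients on a connected coordinate patch. It has no zero divisors, because principal symbols multiply. Operators are called algebraically independent if their ordered monomials are linearly independent. We write $\{P,Q\}=PQ+QP$, and $\{P,Q,R\}$ for the sum of the six orderings.

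On the 2-sphere consider

$$H=\partial_\theta^2+\cot\theta\,\partial_\theta-\frac{L}{\sin^2\theta},\qquad L=-\partial_\varphi^2-\frac{\alpha}{\cos^2k\varphi}.$$

Let $E$ and $t$ be indeterminates commuting with everything. With $\partial_u=\sin\theta\,\partial_\theta$, $\partial_v=-i\partial_\varphi$ and $\sigma(u)=\sin^2\theta$ we have the separated form

$$\sigma(u)(H-E)=T_1-T_2,\qquad T_1=\partial_u^2+U_1(u,E),\qquad T_2=L=\partial_v^2+U_2(v),\tag{2.1}$$

where $U_1=-E\sin^2\theta$. In particular $[H,L]=0$.

To factorize the $T_i$, let $\eta$ be a nonconstant function of one variable such that $\eta'^2=h^2\eta^2+\gamma$, with constants $h\neq0$ and $\gamma$. Put

$$D(t)=\eta'\partial+ht\eta .$$

Since $\eta''=h^2\eta$, the first order terms in $D(-t-h)D(t)$ cancel, leaving $\eta'^2\partial^2+ht\eta'^2-h^2t(t+h)\eta^2$. Thus

$$D(-t-h)D(t)=\eta'^2(\partial^2-t^2)+\gamma\,t(t+h).\tag{2.2}$$

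If $T=\partial^2+d/\eta'^2$ with $d$ independent of the variable, the right side equals $\eta'^2(T-t^2)+f(t)$, where $f(t)=\gamma t(t+h)-d$. Both of our operators are of this kind:

| | $\eta$ | $h$ | $\gamma$ | $d$ | $f(t)$ |
|---|---|---|---|---|---|
| $T_1$ | $\cot\theta$ | $1$ | $1$ | $-E$ | $t(t+1)+E$ |
| $T_2$ | $\sin k\varphi$ | $k$ | $-k^2$ | $k^2\alpha$ | $-k^2\big(t(t+k)+\alpha\big)$ |

Taking $J_i=D_i$ and $\varepsilon_i=1$, we have operators $J_1$ in $u$ and $J_2$ in $v$, polynomial in $E$ and $t$, such that

$$J_i(-t-h_i)J_i(t)=\varepsilon_i(t)\,\eta_i'^2\,(T_i-t^2)+f_i(t),\qquad ph_1=qh_2=:N\neq0.\tag{2.3}$$

Here $\varepsilon_i$ and $f_i$ are nonzero polynomials in $E,t$, unchanged by $t\to-t-h_i$. For the sphere $N=p$. *The rest of the argument uses only (2.1) and (2.3).*

Evaluate $J_i(t)J_i(-t-h_i)J_i(t)$ in two ways and cancel $\varepsilon_i$. This gives

$$\eta_i'^2\big(T_i-(t+h_i)^2\big)J_i(t)=J_i(t)\,\eta_i'^2(T_i-t^2).\tag{2.4}$$

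Now let $\mathcal M$ be any left $\mathcal D$-module. In these polynomial identities we may replace $E$ and $t$ by any two linear maps of $\mathcal M$ that commute with each other and with $\mathcal D$. If $\chi\in\mathcal M$ and $T_i\chi=t^2\chi$, we obtain

$$T_iJ_i(t)\chi=(t+h_i)^2J_i(t)\chi,\qquad J_i(-t-h_i)J_i(t)\chi=f_i(t)\chi.\tag{2.5}$$

Write $J^{[n]}(t)=J(t+(n-1)h)\cdots J(t+h)J(t)$ and define

$$X(t)=J_1^{[p]}(t)\,J_2^{[q]}(t)=\sum_{j,l}X_{j,l}E^jt^l,\qquad X_{j,l}\in\mathcal D,$$

$$F(t)=\prod_{j=0}^{p-1}f_1(t+jh_1)\prod_{j=0}^{q-1}f_2(t+jh_2)=F_0(E,t^2)+tF_1(E,t^2).\tag{2.6}$$

Our symmetries will be the differential operators

$$A=\sum_{j,l}X_{j,2l}H^jL^l,\qquad B=\sum_{j,l}X_{j,2l+1}H^jL^l.\tag{2.7}$$

Let $\mathcal M_t=\mathcal M_{-t}$ be the set of $\chi$ with $H\chi=E\chi$ and $L\chi=t^2\chi$. By definition,

$$X(t)\chi=(A+tB)\chi,\qquad \chi\in\mathcal M_t.\tag{2.8}$$

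By (2.1), $\mathcal M_t$ is also the set of $\chi$ with $T_1\chi=T_2\chi=t^2\chi$. Operators in $u$ commute with operators in $v$, and both products in $X(t)$ shift $t$ by the same amount $N$. The corresponding products in $X(-t-N)$ are $J_i(-t-h_i)\cdots J_i(-t-N)$, and they undo these shifts one step at a time. Repeated use of (2.5) therefore gives

$$X(t)\chi\in\mathcal M_{t+N},\qquad X(-t-N)X(t)\chi=F(t)\chi,\qquad \chi\in\mathcal M_t.\tag{2.9}$$

We now choose the module. Take $\mathcal M=\mathcal D\oplus\mathcal D$, with $\mathcal D$ acting by left multiplication, and set

$$E(P,P')=(PH,P'H),\qquad s(P,P')=(P'L,P),\qquad \Psi=(1,0).\tag{2.10}$$

The maps $E$ and $s$ commute with $\mathcal D$ and with each other, and $s^2$ is right multiplication by $L$. Hence $\Psi\in\mathcal M_s$, and by (2.8) and (2.9) the vector

$$\chi=X(s)\Psi=(A,B)$$

lies in $\mathcal M_{s+N}$. All the relations we need are the components of three equations for $\chi$. First, $H\chi=E\chi$ says that

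$$HA=AH,\qquad HB=BH,$$

so $A$ and $B$ are symmetries. Second, $L\chi=(s+N)^2\chi$ says that

$$[L,A]=N^2A+2NBL,\qquad [L,B]=N^2B+2NA.\tag{2.11}$$

Third, (2.8) and (2.9) give $\big(A-(s+N)B\big)\chi=F(s)\Psi$, which says that

$$A^2-NBA-B^2L=F_0(H,L),\qquad [A,B]-NB^2=F_1(H,L).\tag{2.12}$$

To put these in symmetric form, set $R=[L,B]$, substitute $A=(R-N^2B)/2N$, and use $\{L,B,B\}=6B^2L+4BR+2RB$. The result is

$$\begin{gathered}
[L,B]=R,\qquad [L,R]=2N^2\{L,B\}-N^4B,\\
[B,R]=-2N^2B^2-2NF_1(H,L),\\
R^2-\tfrac23N^2\{L,B,B\}+\tfrac{11}{3}N^4B^2=4N^2F_0(H,L)-\tfrac23N^3F_1(H,L).
\end{gathered}\tag{2.13}$$

It remains to check independence. If $B=0$, then $A=0$ by (2.11) and $F=0$ by (2.12), which is false. So $B$ has a nonzero principal symbol $\bar B$. The symbols $\bar H,\bar L$ are algebraically independent, since only $\bar H$ involves the momentum conjugate to $u$. Let $\delta$ be the Poisson bracket with $\bar L$. This derivation kills $\bar H$ and $\bar L$, and hence every function algebraic over $\mathbb C(\bar H,\bar L)$. But the leading terms of the equation for $[L,R]$ give

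$$\delta^2\bar B=4N^2\bar L\bar B\neq0.$$

So $\bar H,\bar L,\bar B$ are algebraically independent. The same then holds for $H,L,B$, since the highest order terms of a relation among the operators would give a relation among the symbols.

We have proved the following. *Every system satisfying (2.1) and (2.3), and in particular the system on the sphere, is superintegrable. The symmetries $H,L,B$ generate an algebra that closes, with structure equations (2.13).*

**Example 1.** For $k=1$ we have $X(t)=(-\partial_\theta+t\cot\theta)(-\cos\varphi\,\partial_\varphi+t\sin\varphi)$. Thus $B=-\sin\varphi\,\partial_\theta-\cot\theta\cos\varphi\,\partial_\varphi$, the infinitesimal rotation that preserves the potential. Here $F_0=-(L+H)(L+\alpha)-L$ and $F_1=-(2L+H+\alpha)$.

## 3 A system in Minkowski space

For the potential $\alpha(x+iy)^{k-1}/(x-iy)^{k+1}$ with $\alpha\neq0$, polar coordinates give

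$$H=\partial_r^2+\frac1r\partial_r-\frac{L}{r^2},\qquad L=-\partial_\varphi^2-\alpha e^{2ik\varphi}.$$

Here, and for the other polar systems below, we take $\partial_u=r\partial_r$, $\partial_v=-i\partial_\varphi$ and $\sigma=r^2$. Then (2.1) holds with $U_1=-Er^2$, and again $T_i=\partial^2+d/\eta'^2$:

| | $\eta$ | $h$ | $\gamma$ | $d$ | $f(t)$ |
|---|---|---|---|---|---|
| $T_1$ | $1/r$ | $1$ | $0$ | $-E$ | $E$ |
| $T_2$ | $e^{-ik\varphi}$ | $k$ | $0$ | $-k^2\alpha$ | $k^2\alpha$ |

Hence *the system is superintegrable, and (2.13) holds with $N=p$, $F_0=(k^2\alpha)^qH^p$ and $F_1=0$.*

**Example 2.** For $k=1$ we have $X(t)=e^{-i\varphi}(-\partial_r+t/r)(i\partial_\varphi+t)$, so $B=-(\partial_x-i\partial_y)$.

## 4 The caged anisotropic oscillator

This case was already elementary [6, 15], and we include the usual ladder argument for completeness. We have $H=L_1+L_2$, where

$$L_j=\partial_{x_j}^2-\mu_j^2x_j^2+\frac{\frac14-a_j^2}{x_j^2},\qquad \mu_1=p\mu,\quad \mu_2=q\mu,\quad \mu\neq0.$$

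Put $S_j=L_j+2\mu_j^2x_j^2$ and $W_j=2x_j\partial_{x_j}+1$. Direct expansion gives

$$[L_j,S_j]=4\mu_j^2W_j,\qquad [L_j,W_j]=4S_j,\qquad [S_j,W_j]=4L_j,$$

$$S_j^2-\mu_j^2W_j^2=L_j^2+4\mu_j^2(1-a_j^2).$$

Therefore the operators $K_j^\pm=S_j\mp\mu_jW_j$ satisfy

$$[L_j,K_j^\pm]=\mp4\mu_jK_j^\pm,\qquad K_j^\mp K_j^\pm=(L_j\mp2\mu_j)^2-4\mu_j^2a_j^2 .$$

Let $\Phi^\pm=(K_1^\pm)^q(K_2^\mp)^p$ and $\nu=4pq\mu$. Then $[L_1,\Phi^\pm]=\mp\nu\Phi^\pm=-[L_2,\Phi^\pm]$, so $\Phi^\pm$ commute with $H$. Also

$$P_\pm:=\Phi^\mp\Phi^\pm=\prod_{l=1}^{q}\Big(\big(L_1\mp(4l-2)\mu_1\big)^2-4\mu_1^2a_1^2\Big)\prod_{l=1}^{p}\Big(\big(H-L_1\pm(4l-2)\mu_2\big)^2-4\mu_2^2a_2^2\Big).$$

With $L_3=\Phi^++\Phi^-$ and $R=-\nu(\Phi^+-\Phi^-)$ we obtain

$$\begin{gathered}[L_1,L_3]=R,\qquad [L_1,R]=\nu^2L_3,\qquad [L_3,R]=2\nu(P_--P_+),\\ R^2=\nu^2\big(L_3^2-2P_+-2P_-\big).\end{gathered}\tag{4.1}$$

Suppose that $\sum_{j\le n}L_3^jg_j(H,L_1)=0$ for polynomials $g_j$. Decompose the sum into eigenvectors of $[L_1,\cdot\,]$. The component with eigenvalue $-n\nu$ is $(\Phi^+)^ng_n(H,L_1)$, so $g_n=0$, and by induction all $g_j$ vanish. Thus *the system is superintegrable, and the algebra generated by $H,L_1,L_3$ closes according to (4.1).*

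The degenerate values $\mu=0$ here and $\alpha=0$ in Section 3 give special cases of the next system, with $k=1$ and $\omega=0$.

## 5 The TTW system

Now

$$H=\partial_r^2+\frac1r\partial_r-\omega^2r^2-\frac{L}{r^2},\qquad L=-\partial_\varphi^2-\frac{\alpha}{\sin^2k\varphi}-\frac{\beta}{\cos^2k\varphi},$$

and (2.1) holds with $U_1=-\omega^2r^4-Er^2$. The separated operators have one more term than before:

$$T=\partial^2+\frac{c\eta+d}{\eta'^2}.$$

Put $m=h(2t+h)$ and $J(t)=mD(t)-c$. The substitution $t\to-t-h$ changes the sign of $m$, and $D(t)-D(-t-h)=m\eta$. Hence

$$J(-t-h)J(t)=c^2-m^2\big(D(-t-h)D(t)+c\eta\big).$$

By (2.2) this is a factorization of the form (2.3), with

$$\varepsilon=-m^2,\qquad f(t)=c^2+m^2\big(d-\gamma t(t+h)\big).\tag{5.1}$$

With $w(z)=(\alpha-\beta)^2+z^2(z^2+2\alpha+2\beta-k^2)$, the data are:

| | $\eta$ | $h$ | $\gamma$ | $c$ | $d$ | $f(t)$ |
|---|---|---|---|---|---|---|
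| $T_1$ | $1/r^2$ | $2$ | $0$ | $-4E$ | $-4\omega^2$ | $16\big(E^2-4\omega^2(t+1)^2\big)$ |
| $T_2$ | $\cos2k\varphi$ | $2k$ | $-4k^2$ | $8k^2(\alpha-\beta)$ | $8k^2(\alpha+\beta)$ | $64k^4w(t+k)$ |

Neither $f_i$ is the zero polynomial, whatever the values of $\omega,\alpha,\beta$. Hence *the TTW system is superintegrable for every $k=p/q$, and (2.13) holds with $N=2p$ and $F$ given by (2.6).*

For comparison with [6], our $J_i$ are constant multiples of the raising operators used there, after the gauge transformations made there. Rescale $X$ by the resulting constant and $F$ by its square. For the sphere and TTW systems the notation of [6] is then

$$L_2=-L,\qquad L_3=2A,\qquad L_4=2kB,\qquad P^{(+)}=2F_0,\qquad P^{(-)}=-2kF_1,$$

and for the Minkowski system it is $L_2=L$, $L_3=A$, $L_4=B$. Equations (2.13) become the equations printed there, apart from three slips in [6]. The TTW polynomial $P^{(-)}$ is defined there with the opposite sign. The Minkowski Casimir relation has $H^{2p}$ in place of $\pm H^p$. On the sphere two coefficients of the symmetrized Casimir relation are incorrect, although the unsymmetrized relation agrees with (2.12).

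### 5.1 The lower order symmetry

As a supplement to the main theorem, [6] finds a TTW symmetry $L_5$ with $[L_2,L_5]=L_4$, by a residue calculation in three cases, and states that the enlarged algebra closes. Both facts follow from our formulas. The pairing of factors in the first step is taken from [6]; see also [10, 16].

On vectors with $T\chi=(nh/2)^2\chi$, the product $J^{[n]}(-nh/2)$ acts as a polynomial $\kappa_n$ in $E$, where

$$\kappa_0=1,\qquad \kappa_1=-c,\qquad \kappa_n=f(-nh/2)\,\kappa_{n-2}.$$

Indeed $J(-h/2)=-c$, and the inductive step follows from (2.5) and

$$J^{[n]}(-nh/2)=J(nh/2-h)\;J^{[n-2]}\big(-(n-2)h/2\big)\;J(-nh/2).$$

So $X(-N/2)$ acts on $\mathcal M_{N/2}$ as the polynomial $Q(E)=\kappa_p^{(1)}\kappa_q^{(2)}$, where the superscripts refer to $T_1$ and $T_2$.

Apply this to the module $\mathcal D/\mathcal D(L-N^2/4)$, with $E$ again right multiplication by $H$. The class of $1$ lies in $\mathcal M_{N/2}$. By (2.8) there is therefore a differential operator $C$ with

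$$A-\tfrac N2B-Q(H)=C\big(L-\tfrac{N^2}{4}\big).\tag{5.2}$$

Take commutators of (5.2) with $H$ and $L$, use (2.11), and cancel $L-N^2/4$ on the right. This gives the first two of the relations

$$[H,C]=0,\qquad [L,C]=2NB,\qquad [L,B]=N\{L,C\}-\tfrac12N^3C+2NQ(H),\tag{5.3}$$

and the third follows by substituting (5.2) into (2.11). So a constant multiple of $C$ serves as $L_5$.

For the remaining relations return to the module (2.10) and put $\tau=s+N/2$. The operator $L-N^2/4$ acts as $\tau(\tau-N)$ on $\Psi$ and as $\tau(\tau+N)$ on $X(s)\Psi$. By (2.8) and (5.2), the second equation of (2.9) becomes

$$(Q-\tau Y')(Q+\tau Y)\Psi=F(s)\Psi,\qquad Y=B+(\tau-N)C,\quad Y'=B-(\tau+N)C.$$

Since $Y-Y'=2\tau C$, this says that $\tau^2(Y'Y-2QC)\Psi=(Q^2-F(s))\Psi$.

From $f(-t-h)=f(t)$ and $f(-h/2)=c^2$ we get $F(-t-N)=F(t)$ and $F(-N/2)=Q^2$. Hence

$$\frac{Q(E)^2-F(t)}{(t+N/2)^2}=G_0(E,t^2)+tG_1(E,t^2)$$

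is a polynomial. We may cancel $\tau^2$, because $\tau(\tau-N)$ is right multiplication by a nonzero operator and so is injective. The two components of the resulting equation are

$$\begin{gathered}
B^2-\tfrac N2BC-\tfrac{3N}2CB-C^2\big(L-\tfrac34N^2\big)-2CQ(H)=G_0(H,L),\\
[B,C]=NC^2+G_1(H,L).
\end{gathered}\tag{5.4}$$

Thus *the symmetries $H,L,C$ generate an algebra that contains $B$ and closes, with structure equations (5.3) and (5.4).*

**Example 3.** For $k=1$ we have $Q=-32(\alpha-\beta)H$ and, in Cartesian coordinates,

$$C=32\Big(\partial_x^2-\partial_y^2-\omega^2(x^2-y^2)+\frac{\beta}{x^2}-\frac{\alpha}{y^2}\Big).$$

This is the second order symmetry responsible for Cartesian separation.

## 6 Difference operator models

The module (2.10) also yields one-variable models of (2.13). A nonzero polynomial $g(E,s)$ acts injectively on it, since $g(E,s)g(E,-s)$ is right multiplication by a nonzero operator. We may therefore allow denominators in $s$.

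Put $s_j=s+jN$ and $\Psi_0=\Psi$, and define $\Psi_{j\pm1}=X(\pm s_j)\Psi_j$ for $\pm j\ge0$. By (2.8), (2.9) and $F(-t-N)=F(t)$,

$$H\Psi_j=E\Psi_j,\qquad L\Psi_j=s_j^2\Psi_j,\qquad B\Psi_j=\frac{\rho_j^+\Psi_{j+1}-\rho_j^-\Psi_{j-1}}{2s_j},\tag{6.1}$$

where $\rho_j^\pm=1$ if $\pm j\ge0$ and $\rho_j^\pm=F(\pm s_j)$ otherwise. The $\Psi_j$ are nonzero by (2.9) and have distinct eigenvalues for $L$, so they are linearly independent. The difference operators (6.1) thus satisfy (2.13) identically in $E$ and $s$. They give a representation for every numerical $E$ and every $s\notin N\mathbb Z$.

This model also shows that the algebra of Section 5.1 is strictly larger than the original one. A polynomial in $H,L,B$ sends $\Psi$ to a combination of the $\Psi_j$ whose coefficients have poles only at $s\in N\mathbb Z$. By (5.2), the coefficient of $\Psi_1$ in $C\Psi$ is $1/\big(s(2s+N)\big)$, which has a pole at $s=-N/2$.

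## 7 The deformed Kepler–Coulomb system

The last system is

$$H=\partial_r^2+\frac1r\partial_r-\frac Zr-\frac{L}{r^2},\qquad L=-\partial_\varphi^2-\frac{\alpha}{4\cos^2(k\varphi/2)}-\frac{\beta}{4\sin^2(k\varphi/2)}.$$

Here $U_1=-Zr-Er^2$, and the factorization (5.1) applies directly:

| | $\eta$ | $h$ | $\gamma$ | $c$ | $d$ | $f(t)$ |
|---|---|---|---|---|---|---|
| $T_1$ | $1/r$ | $1$ | $0$ | $-Z$ | $-E$ | $Z^2-E(2t+1)^2$ |
| $T_2$ | $\cos k\varphi$ | $k$ | $-k^2$ | $\frac12k^2(\beta-\alpha)$ | $\frac12k^2(\alpha+\beta)$ | $\frac14k^4w(2t+k)$ |

Hence *the system is superintegrable for every $k=p/q$, and (2.13) holds with $N=p$ and $F$ given by (2.6).* Sections 5.1 and 6 apply without change. This completes the proof for all five families.

In [6] this case is deduced from the TTW system by a Stäckel transform. In our tables the transform moves the energy from the column $c$ to the column $d$. The argument of Section 2 does not depend on where $E$ occurs, which explains why the structure equations keep their form.

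## 8 Discussion

For the four non-Cartesian families, the proof consists of the identity (2.2), the choice of eigenvector (2.10), and two rows of constants for each system. The commutation with $H$ and all the structure equations are components of three equations for the single vector $(A,B)$. Since $E$ enters polynomially throughout, there is also no need to re-express quantum numbers in terms of the energy.

Like [6], we make no claim that the symmetries found here generate every differential operator commuting with $H$. For the TTW system that question is treated in [10].
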